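# A short proof of the representation theorem for end spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurkofka and Pitz proved that the end spaces of graphs are exactly the ray spaces of special order trees, and exactly the end spaces of uniform graphs on such trees. We give a short, self-contained proof. The tree comes from a single greedy rule: pick a component of what is left of the graph, and delete from it a tree that connects its neighbours. The finite neighbourhoods that occur in this process index the nodes of the required special tree.

## 1. Introduction

Two rays of a graph $G$ are *equivalent* if, for every finite vertex set $S$, they have tails in the same component of $G-S$. The equivalence classes are the *ends* of $G$. An end *lives in* a vertex set $A$ if all its rays have tails in $A$. The *end space* $\Omega(G)$ has one basic open set for each finite $S$ and each component of $G-S$, namely the set of ends living in that component.

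An *order tree* is a poset $T$ with a least element, the *root*, in which the nodes below any given node are well-ordered. It is *special* if it is a union of countably many antichains. A *high-ray* is a non-empty down-closed chain without a maximal element. The *ray space* $\mathcal R(T)$ is the set of high-rays, with the topology inherited from $\{0,1\}^T$.

A *$T$-graph* is a graph with vertex set $T$ in which adjacent nodes are comparable and, whenever $s<t$, the node $t$ has a neighbour in the interval $[s,t)$. It is *uniform* if, for every limit node $t$, only finitely many nodes $<t$ have a neighbour $>t$.

**Theorem** (Kurkofka and Pitz [9, Theorem 1]). *The following are equivalent for a topological space $Z$.*

1. *$Z$ is homeomorphic to the end space of a graph.*
2. *$Z$ is homeomorphic to the end space of a uniform $T$-graph on a (special) order tree $T$.*
3. *$Z$ is homeomorphic to the ray space of a special order tree.*

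**Previous work.** As far as I know, the only previous proof is the original one, which occupies Sections 3–8 of [9]. The characterisations of end spaces by Pitz [10], by Aurichi, Boska, Giacopello and Magalhães Júnior [1], and by Duzi, Fernandes and Magalhães Júnior [7] take the theorem as an input. The original construction is adapted to edge-ends in [2].

The proof in [9] first develops envelopes of concentrated vertex sets, using the star–comb lemma. It then alternates envelopes with maximal normal trees to build a sequentially faithful partition tree that displays all ends, maintaining these properties through successor and limit steps. Next it contracts the parts and splits limit nodes to obtain an auxiliary uniform graph. Finally it compares the topologies through convergent sequences, using that end spaces are Fréchet–Urysohn. Specialness comes from Todorčević's pressing-down theorem for trees.

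**What is new.** We prove the full theorem without envelopes, normal trees, the star–comb lemma, the partition tree theorem, the auxiliary graph, the Fréchet–Urysohn property or pressing down. There are three simplifications.

- The construction has one rule and no separate limit step. It does not mention ends, and it makes no attempt to keep neighbourhoods finite. A counting argument (Lemma 5) shows that enough finite neighbourhoods appear anyway.
- Specialness is read off from the sizes of these neighbourhoods (Lemma 1).
- One criterion (Lemma 2) gives the homeomorphism in both directions of the theorem.

We work in ZFC. The only outside facts used are that every connected graph has a spanning tree, and König's lemma that every infinite, connected, locally finite graph contains a ray [5, Chapter 8].

**Borrowed ideas.** Repeatedly deleting connected sets from components is the method behind the normal partition trees of Brochet and Diestel [3]. For finite graphs it is used to build chordal partitions [11, 8]. Lemma 3 is the cofinal-tree argument of [9, Lemma 3.1]; see also [4]. Grouping components by their neighbourhoods comes from [9, Section 8]. The graph built in Section 4 is a variant of a construction of Diestel, Leader and Todorčević [6]. Everything we need from these sources is proved here.

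## 2. Two criteria

We identify components with their vertex sets. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ that have a neighbour in $A$. We often use the following observation.

**(∗)** *A connected set that meets both $A$ and its complement meets $N(A)$.*

Call $A$ *finitely attached* if $N(A)$ is finite. Then $A$ is a union of components of $G-N(A)$. So the ends living in $A$ form a clopen set, and the rays of every other end have tails avoiding $A$.

**Lemma 1.** *Let $T$ be an order tree and let $w\colon T\to\mathbb N$. Suppose that $w(t_n)\to\infty$ for every sequence $t_0<t_1<\cdots$ that has an upper bound in $T$. Then $T$ is special.*

*Proof.* For each $t$, the number $k(t)$ of nodes $s<t$ with $w(s)=w(t)$ is finite, since otherwise these nodes would contain an increasing sequence. If $s<t$ and $w(s)=w(t)$, then $k(s)<k(t)$. So the countably many fibres of $t\mapsto(w(t),k(t))$ are antichains. ∎

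**Lemma 2.** *Let $T$ be a special order tree, and let $(A_t)_{t\in T}$ be finitely attached vertex sets of a graph $G$. Assume that $A_s\supseteq A_t$ if $s<t$, and that $A_s\cap A_t=\emptyset$ if $s,t$ are incomparable. Suppose that*

**(a)** *for every end $\varepsilon$, the set $\Phi(\varepsilon)=\{t\in T:\varepsilon\text{ lives in }A_t\}$ is non-empty and has no maximal element.*

*Suppose also that the following hold for every high-ray $\varrho$, where $K=\bigcap_{t\in\varrho}A_t$.*

**(b)** *For all $s<t$ in $\varrho$ there is a connected set $Y$ with $\emptyset\ne A_t\setminus K\subseteq Y\subseteq A_s\setminus K$.*

**(c)** *For every finitely attached $A\subseteq K$ there is a finite $F\subseteq T\setminus\varrho$ such that $A\setminus\bigcup_{u\in F}A_u$ is finite.*

*Then $\Phi$ is a homeomorphism from $\Omega(G)$ onto $\mathcal R(T)$.*

*Proof.* Each $\Phi(\varepsilon)$ is a down-closed chain, so it is a high-ray by (a). The map $\Phi$ is continuous, because each of its coordinates is the indicator function of a clopen set. Now fix a high-ray $\varrho$, with $K$ as above.

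*Some end is mapped to $\varrho$.* As $T$ is special, $\varrho$ is countable, so it has a cofinal sequence $t_0<t_1<\cdots$. The sets $Y_n=A_{t_n}\setminus K$ decrease and have empty intersection. By (b), we can choose vertices $v_n\in Y_{n+1}$ and, for each $n$, a $v_n$–$v_{n+1}$ path in $Y_n$.

Every vertex lies on only finitely many of these paths. Their union is therefore infinite, connected and locally finite, so it contains a ray. This ray avoids $K$ and has a tail in every $Y_n$. Hence its end $\varepsilon$ satisfies $\Phi(\varepsilon)\supseteq\varrho$. Any further node $u$ of the chain $\Phi(\varepsilon)$ would lie above all of $\varrho$. Then $A_u\subseteq K$, which is impossible since the ray avoids $K$. So $\Phi(\varepsilon)=\varrho$.

*For every finite $S\subseteq V(G)$, there is an open set $O\ni\varrho$ such that all ends in $\Phi^{-1}(O)$ live in the same component of $G-S$.* Choose $s<t$ in $\varrho$ such that $A_s$ avoids the finite set $S\setminus K$. By (b), the set $A_t\setminus K$ lies in a single component $E$ of $G-S$. Hence
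$$A=A_t\setminus(E\cup S)$$
is a subset of $K$. It is finitely attached, since $N(A)\subseteq N(A_t)\cup S$. Take $F$ as in (c), and put
$$O=\{x\in\mathcal R(T): t\in x,\ x\cap F=\emptyset\}.$$
This is an open set containing $\varrho$. If $\Phi(\eta)\in O$, then every ray of $\eta$ has a tail in $A_t$ that avoids all $A_u$ with $u\in F$. This tail meets $A\cup S$ only finitely often, so $\eta$ lives in $E$.

The first assertion shows that $\Phi$ is surjective. The second shows that no finite set separates two ends with image $\varrho$, so $\Phi$ is injective. It then says precisely that $\Phi^{-1}$ is continuous at $\varrho$. ∎

## 3. From graphs to special trees

We prove (1)⇒(3). The empty graph is represented by the one-node tree, so let $G$ be a graph with vertex set $V\ne\emptyset$. It need not be connected.

### The construction

**Lemma 3.** *Every non-empty connected set $C\subseteq V$ has a non-empty connected subset $X$ such that*

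**(X1)** *every vertex of $N(C)$ has a neighbour in $X$;*

**(X2)** *if $A$ is finitely attached and $A\cap N(C)$ is finite, then $A\cap X$ is finite.*

*Proof.* Take a spanning tree of $G[C]$ with a root $r$. Attach each vertex of $N(C)$ to it as a leaf, using one edge of $G$. For a vertex $z$ of the resulting tree, let $P_z$ be the vertex set of its $r$–$z$ path. Put
$$X=\{r\}\cup\bigcup_{y\in N(C)}(P_y\setminus\{y\}).$$
This is a connected subset of $C$ satisfying (X1).

For (X2), let $x\in A\cap P_y$ with $y\in N(C)$, and follow the path from $x$ to $y$. Either $y\in A$, or we pass through $N(A)$. So $x\in P_z$ for some $z$ in the finite set $(A\cap N(C))\cup N(A)$. Only finitely many $x$ have this property. ∎

Taking $A=V$ in (X2) shows that $X$ is finite whenever $N(C)$ is finite.

We now apply the following rule for ordinals $\alpha=0,1,\dots$ until no vertex is left.

> **Rule.** Let $G_\alpha=G-\bigcup_{\beta<\alpha}X_\beta$. Pick any component $C_\alpha$ of $G_\alpha$, and let $X_\alpha\subseteq C_\alpha$ be given by Lemma 3.

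Neighbourhoods are always taken in $G$. The sets $X_\alpha$ partition $V$, and $N(C_\alpha)\subseteq\bigcup_{\beta<\alpha}X_\beta$. Call $C_\alpha$ a *piece* if $N(C_\alpha)$ is finite. We record three basic properties.

**(P1)** *Every component of every $G_\alpha$ is one of the sets $C_\beta$.*

Indeed, it remains a component until the first step at which one of its vertices is deleted, and at that step it is picked.

**(P2)** *If $\beta<\alpha$ and $C_\alpha$ meets $C_\beta$, then $C_\alpha\subsetneq C_\beta$.*

This holds because $C_\alpha$ is connected in $G_\beta$ and avoids $X_\beta$. Thus any two pieces are disjoint or comparable, and there is no infinite strictly increasing sequence of pieces.

**(P3)** *Let $K$ be a piece or an intersection of pieces. If $K$ meets $X_\alpha\cup N(C_\alpha)$, then $C_\alpha\subseteq K$.*

It suffices to check this for $K=C_\beta$. The set $X_\alpha\cup N(C_\alpha)$ avoids $G_{\alpha+1}$, so $\beta\le\alpha$. Then $C_\alpha\cup C_\beta$ is connected in $G_\beta$, and hence equals $C_\beta$.

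### Two properties of pieces

In the next two lemmas, $K$ is an intersection of pieces.

**Lemma 4.** *If $C$ is a piece and $C\not\subseteq K$, then $C\setminus K$ is connected.*

*Proof.* Let $C=C_\beta$. By (P3), the connected set $X_\beta$ lies in $C\setminus K$. Let $v\in C\setminus K$, say $v\in X_\alpha$. We show by induction on $\alpha$ that $C\setminus K$ contains a path from $v$ to $X_\beta$. We may assume that $\alpha\ne\beta$.

By (P3) and (P2) we have $C_\alpha\subsetneq C$. So $C$ contains a vertex $y\in N(C_\alpha)$, by (∗). As $v\in C_\alpha\setminus K$, property (P3) shows that $K$ avoids $X_\alpha\cup N(C_\alpha)$. By (X1), the set $X_\alpha\cup\{y\}$ is therefore a connected subset of $C\setminus K$. The vertex $y$ was deleted before step $\alpha$, so the induction hypothesis applies to it. ∎

**Lemma 5.** *Let $A\subseteq K$ be finitely attached. Then all but finitely many vertices of $A$ are covered by a family of pieces $D\subseteq K$ among which only finitely many different neighbourhoods $N(D)$ occur.*

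*Proof.* Let $\mathcal D$ be the set of pieces that are maximal subject to being contained in $K$. By (P2), they are disjoint, and every piece contained in $K$ lies in one of them. Put $W=A\setminus\bigcup\mathcal D$. By (P3), a member of $\mathcal D$ that meets $N(C_\alpha)$ properly contains $C_\alpha$. Hence:

**(†)** *If no member of $\mathcal D$ properly contains $C_\alpha$, then $A\cap N(C_\alpha)\subseteq W$.*

*Claim. If $X_\alpha$ meets $W$, then $X_\alpha\cap A$ is finite and $X_\alpha$ meets $N(A)$.*

We use induction on $\alpha$. Suppose that $X_\alpha$ meets $W$. Then $C_\alpha$ lies in no member of $\mathcal D$, so (†) gives
$$A\cap N(C_\alpha)\subseteq\bigcup_{\beta<\alpha}(X_\beta\cap W).$$
By the induction hypothesis, every term of this union is finite, and at most $|N(A)|$ terms are non-empty, because the $X_\beta$ are disjoint. So $X_\alpha\cap A$ is finite by (X2).

Next, $C_\alpha\subseteq K$ by (P3). Since $C_\alpha$ lies in no member of $\mathcal D$, it is not a piece. So $N(C_\alpha)$ is infinite. As $A\cap N(C_\alpha)$ and $N(A)$ are finite, some $y\in N(C_\alpha)$ lies outside $A\cup N(A)$. The set $X_\alpha\cup\{y\}$ is connected by (X1), so it meets $N(A)$ by (∗). Hence $X_\alpha$ meets $N(A)$. This proves the claim.

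By the claim, at most $|N(A)|$ sets $X_\alpha$ meet $W$, each in a finite set. So $W$ is finite. The rest of $A$ is covered by the pieces $D\in\mathcal D$ that meet $A$. At most $|N(A)|$ of these meet $N(A)$. Each of the others lies in $A$ by (∗), so by (†) its neighbourhood is a subset of the finite set $W\cup N(A)$. ∎

### The tree

For a piece $C$, let its *bundle* $\widehat C$ be the union of all pieces with neighbourhood $N(C)$. These pieces are components of $G-N(C)$, so $N(\widehat C)=N(C)$ is finite. Let $T$ be the set of all bundles, ordered by reverse inclusion.

**Proposition 6.** *$T$ is a special order tree, and the map $\varepsilon\mapsto\{B\in T:\varepsilon\text{ lives in }B\}$ is a homeomorphism from $\Omega(G)$ onto $\mathcal R(T)$.*

*Proof.* We first note:

**(B1)** *If $C\supsetneq D$ are pieces, then $C\supsetneq\widehat D$.*

Indeed, $C$ meets $N(D)$ by (∗). So by (P3) it contains every piece with neighbourhood $N(D)$. The inclusion is strict because $\widehat D$ avoids $N(D)$.

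If two distinct bundles meet, they are the bundles of two distinct pieces that meet, say $C\supsetneq D$. Then $\widehat C\supseteq C\supsetneq\widehat D$. So any two bundles are disjoint or comparable, and:

**(B2)** *If $B\supsetneq B'$ are bundles, then $B\supseteq C\supsetneq B'$ for some piece $C$.*

By (B2) and (P2), there is no infinite sequence of bundles that strictly increases under inclusion. By (P1), the components of $G$ are pieces, and their common bundle is $V$. So $T$ is an order tree with root $V$.

*$T$ is special.* Let $B_0\supsetneq B_1\supsetneq\cdots$ be bundles whose intersection $L$ is non-empty. By (B2) and (∗), every $B_n$ meets $N(L)$. But each vertex of $N(L)$ lies outside $B_n$, and hence in $N(B_n)$, for all large $n$. So $N(L)$ is infinite and $|N(B_n)|\to\infty$. Now apply Lemma 1 with $w(B)=|N(B)|$.

It remains to check the conditions of Lemma 2 for the sets $A_B=B$.

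(a) Every end lives in $V$. An end that lives in a bundle $B$ lives in one of the pieces $C_\alpha$ forming $B$. Since $X_\alpha$ is finite, the end lives in a component $D$ of $G[C_\alpha\setminus X_\alpha]$. This $D$ is a component of $G_{\alpha+1}$ with $N(D)\subseteq N(C_\alpha)\cup X_\alpha$, so it is a piece by (P1). The end lives in $\widehat D$, and $\widehat D\subsetneq B$ by (B1).

Now let $\varrho$ be a high-ray and $K=\bigcap\varrho$. Since $\varrho$ has no last element, every member of $\varrho$ properly contains $K$, and (B2) shows that $K$ is an intersection of pieces.

(b) Given $B\supsetneq B'$ in $\varrho$, take $C$ as in (B2). Then $\emptyset\ne B'\setminus K\subseteq C\setminus K\subseteq B\setminus K$, and $C\setminus K$ is connected by Lemma 4.

(c) Let $A\subseteq K$ be finitely attached. By Lemma 5, finitely many bundles $\widehat D$ of pieces $D\subseteq K$ cover all but finitely many vertices of $A$. None of these bundles belongs to $\varrho$. Indeed, for each $B\in\varrho$, property (B2) gives a piece $C$ with $B\supseteq C\supsetneq K\supseteq D$, so $B\supsetneq\widehat D$ by (B1). ∎

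## 4. From special trees to graphs

The statements in this section are Theorem 4.6(i) and Proposition 5.4 of [9].

**Proposition 7.** *For every special order tree $T$ there is a uniform $T$-graph.*

*Proof.* Choose $c\colon T\to\mathbb N$ whose fibres are antichains, so that $c$ is injective on chains. Join $s<t$ by an edge if $c(s)<c(u)$ for all $u$ with $s<u<t$.

Whenever $s<t$, the node of $[s,t)$ with least $c$-value is adjacent to $t$. So this is a $T$-graph. If a node $s<t$ has a neighbour $>t$, then $c(s)<c(t)$. For a given $t$ there are at most $c(t)$ such nodes $s$, so the graph is uniform. ∎

**Proposition 8.** *If $G$ is a uniform $T$-graph on an order tree $T$, then $T$ is special and $\Omega(G)$ is homeomorphic to $\mathcal R(T)$.*

*Proof.* Let $S_t$ be the set of nodes $<t$ that have a neighbour $>t$. This set is empty for the root and finite for limits. If $t$ is an immediate successor of $s$, then $S_t\subseteq S_s\cup\{s\}$. So every $S_t$ is finite, by induction.

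Suppose that $t_0<t_1<\cdots$ has an upper bound, and let $\ell$ be a minimal one. Every node below $\ell$ is below some $t_n$. Being a limit, $\ell$ has infinitely many lower neighbours, and each of them lies in $S_{t_n}$ for all large $n$. So $T$ is special by Lemma 1, with $w(t)=|S_t|$.

Put $U_t=\{u:u\ge t\}$ and $A_t=U_t\setminus\{t\}$. Then $N(A_t)\subseteq S_t\cup\{t\}$ is finite. The sets $A_t$ decrease along chains and are disjoint for incomparable nodes. From any $u>t$ we can step down to a neighbour in $[t,u)$, and repeating this leads to $t$ in finitely many steps. Hence $U_t$ is connected, and so is $U_t\setminus K$ for every up-closed set $K$ not containing $t$. We check the conditions of Lemma 2.

(a) Every end lives in $A_r$, where $r$ is the root. The components of $G[A_t]$ are the sets $U_u$ for the immediate successors $u$ of $t$. So an end living in $A_t$ lives in such a set $U_u$, and hence in $A_u$.

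Now let $\varrho$ be a high-ray. Then $K=\bigcap_{t\in\varrho}A_t$ consists of the nodes above all of $\varrho$. It is up-closed and avoids $\varrho$.

(b) For $s<t$ in $\varrho$, take $Y=U_t\setminus K$. The set $A_t\setminus K$ is non-empty, as it contains the nodes of $\varrho$ above $t$.

(c) The set $K$ is the disjoint union of the connected sets $U_u$ with $u$ minimal in $K$. The nodes below such a $u$ are exactly those of $\varrho$, so $u$ has infinitely many neighbours outside $K$. A finitely attached set $A\subseteq K$ therefore contains no such $u$. By (∗), each of these sets $U_u$ that meets $A$ also meets $N(A)$. So the corresponding nodes $u$ form a finite set $F\subseteq T\setminus\varrho$, and $A\subseteq\bigcup_{u\in F}A_u$. ∎

**Proof of the Theorem.** Proposition 6 gives (1)⇒(3). Propositions 7 and 8 give (3)⇒(2), with the same tree. The implication (2)⇒(1) is trivial. By Proposition 8, it makes no difference whether the word "special" is included in (2). ∎

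## References

[1] L. Aurichi, G. Boska, D. Giacopello and P. Magalhães Júnior, *A topological characterization of end space of infinite graphs via games, subspaces and products*, arXiv:2604.17164.

[2] L. Aurichi, P. Magalhães Júnior and L. Real, *Topological remarks on end and edge-end spaces*, arXiv:2404.17116.

[3] J.-M. Brochet and R. Diestel, *Normal tree orders for infinite graphs*, Trans. Amer. Math. Soc. 345 (1994), 871–895.

[4] C. Bürger and J. Kurkofka, *Duality theorems for stars and combs I: Arbitrary stars and combs*, J. Graph Theory 99 (2022), 525–554.

[5] R. Diestel, *Graph Theory*, 5th edition, Graduate Texts in Mathematics 173, Springer.

[6] R. Diestel and I. Leader, *Normal spanning trees, Aronszajn trees and excluded minors*, J. London Math. Soc. 63 (2001), 16–32.

[7] M. Duzi, G. Fernandes and P. Magalhães Júnior, *Ray and end spaces: characterizations and classification up to homeomorphism*, arXiv:2607.11561.

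[8] J. van den Heuvel and D. R. Wood, *Improper colourings inspired by Hadwiger's conjecture*, arXiv:1704.06536.

[9] J. Kurkofka and M. Pitz, *A representation theorem for end spaces of infinite graphs*, arXiv:2111.12670.

[10] M. Pitz, *Characterising path-, ray- and branch spaces of order trees, and end spaces of infinite graphs*, arXiv:2303.00547.

[11] B. Reed and P. Seymour, *Fractional colouring and Hadwiger's conjecture*, J. Combin. Theory Ser. B 74 (1998), 147–152.
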